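\documentclass[twocolumn,prb,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Phase diagram and exact exponents of the conducting islands in current images of a percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conducting islands in surface current images of composites have been reported to undergo a percolation-like transition as the cutoff current is lowered to zero. We determine rigorously when this transition exists, and what its exponents are, for a semi-infinite tunneling network on the stacked triangular lattice. The islands behave as planar percolation clusters whose occupation probability is reduced by the \emph{square} of the area fraction hidden by the cutoff. There is no transition for fillings below the percolation threshold of the surface, and above this threshold the transition takes place at a positive cutoff. At the threshold itself it takes place at zero cutoff, with $\gamma=43/9$, $\nu=8/3$ and $1/\sigma=91/18$, twice the planar values, and with $\tau=187/91$. These numbers are the same for a wide class of tunneling laws.
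\end{abstract}
\maketitle

Percolation on the triangular lattice is understood so well that its critical exponents are theorems.\cite{K87,LSW,SW} Much less is known about the planar pictures that one obtains by probing a three-dimensional network from outside. The current image of a composite is a standard example. Each pixel records the conductance between a surface point and a distant electrode, and thus depends on the whole network, while the pattern that one sees depends on the smallest current that one chooses to display. In this paper we prove how the cluster statistics of such an image vary with this cutoff current.

Electric force microscopy\cite{VH} and conductance atomic force microscopy\cite{Shimoni,Waddell} have both been used to image the conducting phase of carbon black/polymer composites. In particular, Shimoni \emph{et al.}\cite{Shimoni} followed the ``conducting islands'' of their images as the cutoff was lowered. They fitted the island statistics to power laws in the area still missing from the image, and found $\gamma=1.9$, $1/\sigma=2.65$ and $\tau=0.25$, with a limiting coverage of 13\%. They interpreted the zero-cutoff limit as a phase transition that occurs over a range of fillings, noting that the data did not fix the exponents accurately. Later experiments used the cutoff to distinguish between tunneling networks,\cite{Toker} or reconstructed the bulk by physical sectioning.\cite{Alekseev} The resistance between surface points near the bulk threshold has been treated by field theory.\cite{SJO} We know, however, of no derivation of the proposed transition or of its exponents.

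Our aim is to settle both questions for a lattice model with the true Kirchhoff currents. The closest mathematical results are the enhancement inequalities of Aizenman and Grimmett,\cite{AG} whose method gives our upper bound, and the stability of near-critical percolation under independent impurities, proved by van den Berg and Nolin.\cite{BN} The latter does not apply directly, since the sites removed by the cutoff are selected by the network itself.

Our sample is $\mathbb Z^2\times\{0,1,2,\dots\}$, the third coordinate being the depth. Its bonds are those of the cubic lattice together with the diagonals $(1,1,0)$, so that the surface, at depth 0, is a triangular lattice. Distances are measured in the maximum norm. Each site is occupied with probability $p$, and each bond has a conductance $0<g<\infty$ with distribution $F(t)=P(g<t)$, all independently. A bond conducts if both its ends are occupied. Let $R(x)$ be the resistance from $x$ to infinity, i.e., the least power dissipated by a unit flow, with $R=\infty$ off the infinite clusters. At unit bias a tip at $x$ draws the current $1/R(x)$. For a cutoff $I>0$ we call a surface site \emph{bright} if $1/R(x)\ge I$, and \emph{dark} otherwise. The islands are the clusters of bright sites in the surface lattice.

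We assume that $F(t)>0$ for $t>0$ and that, for every $B>0$,
\begin{equation}
F\bigl(t\,|\ln F(t)|^{B}\bigr)=F(t)^{1+o(1)}\qquad(t\to0).
\label{reg}
\end{equation}
In particular, $F(2t)=F(t)^{1+o(1)}$. Condition (\ref{reg}) holds for the power laws $F(t)\propto t^{\alpha}$ that describe tunneling composites.\cite{KS,Balberg} More generally, it holds for $g\propto e^{-2d/d_0}$ when the gap $d$ has a tail $P(d>r)$ of the form $e^{-r^\alpha}$ or $r^{-\alpha}$, with any $\alpha>0$.

Let $a(I)$ be the probability that the origin is bright. This is the fractional covered area, and the distance to the proposed transition\cite{Shimoni} is
\[
\Delta=a(0^+)-a(I)=P\bigl(1/I<R(0)<\infty\bigr).
\]
Let $S$ be the size of the island of the origin ($S=0$ if the origin is dark), and let $G(y)$ be the probability that this island contains $y$. We write
\[
M_k=E\,S^k,\quad \langle S\rangle=\frac{M_1}{a},\quad
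\xi^2=\frac1{M_1}\sum_y|y|^2G(y).
\]
The exponents are defined by $\langle S\rangle\sim\Delta^{-\gamma}$, $\xi\sim\Delta^{-\nu}$ and $M_k\sim\Delta^{-(k+2-\tau)/\sigma}$. The last relation is the moment form of the scaling law for the island numbers.

Our results cover the three possible positions of $p$ relative to the planar threshold $1/2$. First, for each $p<1/2$ there are constants $C,c>0$ such that
\begin{equation}
P(S\ge s)\le Ce^{-cs}\quad\mbox{for all cutoffs }I.
\label{sub}
\end{equation}
Second, and this is the main result, put
\begin{equation}
\delta=\tfrac12-p+\Delta^2 .
\label{delta}
\end{equation}
Then, as $(p,I)\to(1/2,0)$ in any manner with $p\le1/2$, and for every integer $k\ge1$,
\begin{equation}
M_k=\delta^{-(91k-5)/36+o(1)},\qquad \xi=\delta^{-4/3+o(1)},
\label{main}
\end{equation}
while $a$ stays bounded away from zero. At $p=1/2$ there is thus a true transition at zero cutoff, with
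\begin{equation}
\gamma=\frac{43}{9},\quad \nu=\frac83,\quad \frac1\sigma=\frac{91}{18},\quad \tau=\frac{187}{91}.
\label{exps}
\end{equation}
Third, let $I_c$ be the supremum of the cutoffs for which $P(S=\infty)>0$. Then $I_c>0$ for every $p>1/2$, and
\begin{equation}
\Delta(I_c)=(p-\tfrac12)^{1/2+o(1)}\qquad(p\downarrow\tfrac12).
\label{line}
\end{equation}

The square in Eq.~(\ref{delta}) has a simple origin. One weak bond is enough to darken a dead end, and such sites make up the missing area $\Delta$. A site in the middle of a long surface path can send its current in either direction, and two weak bonds are needed to darken it. Only sites of the second kind disconnect large islands. To turn this into a proof we bound the islands from above and from below by ordinary planar percolation, and then relate $\Delta$ to $F(I)$.

We use the following known facts about ordinary site percolation on the triangular lattice with occupation probability $u$. Let $W$ be the cluster of the origin, $W_n$ its cluster within the square of radius $n$, and $G_u(y)=P_u(y\in W)$. For fixed $u<1/2$ the tail of $|W|$ is exponential.\cite{K82} For $u=1/2-t$ and $t\downarrow0$,\cite{K87,LSW,SW}
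\begin{equation}
\begin{split}
E_u|W|^k&=t^{-(91k-5)/36+o(1)},\\
\sum_y|y|^2G_u(y)&=t^{-91/18+o(1)}.
\end{split}
\label{planar}
\end{equation}
There is a length $\lambda=t^{-4/3+o(1)}$ such that $W$ reaches distance $n$ at $u=1/2-t$, and a $2n\times n$ rectangle lacks a lengthwise crossing at $u=1/2+t$, each with probability at most $Ce^{-cn/\lambda}$.\cite{K87,Nolin} At the threshold,\cite{K86,BCKS,LSW}
\begin{equation}
E_{1/2}|W_n|^k\le n^{(91k-5)/48+o(1)}.
\label{crit}
\end{equation}
Finally, a random set with a fixed finite range of dependence, whose density is close enough to one, contains an independent set of any prescribed density below one.\cite{LSS} Here and below, an ``independent set'' includes each site independently, and ``contains'' refers to a suitable coupling.

Equation (\ref{sub}) follows at once, since every island is part of a cluster of occupied surface sites. From now on $|p-1/2|\le\eta$, where $\eta$ is a small constant. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on $F$ and $k$, but not on $p$ or $I$.

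We begin with the upper bound, which reads
\begin{equation}
G(y)\le C\,G_{p^+}(y),\qquad p^+=p-cF(I/2)^2 .
\label{upper}
\end{equation}
Put $f=F(I/2)$. Give each end of each surface bond an independent flag, raised with probability $f/2$, and couple the flags to the conductances so that a raised flag implies $g<I/2$. Consider an occupied surface site with exactly two occupied surface neighbors. If the site beneath it is vacant and its own flags on the two bonds are raised, it is dark, because its conducting bonds have a total conductance below $I$. Given the surface occupations, these events are independent for different sites and have probability $s_0=(1-p)f^2/4$. We may therefore \emph{mark} the surface sites with probability $s_0$, independently of each other and of their occupations, in such a way that a marked site with exactly two occupied neighbors is dark.

Call an occupied simple surface path \emph{admissible} if each marked site in its interior has at least three occupied neighbors. Fix $y\ne0$ and a finite region containing 0 and $y$. Make these two sites occupied and all sites outside the region vacant. Let $\Theta(u,s)$ be the probability of an admissible path from 0 to $y$ when the occupation and marking probabilities are $u$ and $s$. This event is increasing in the occupations and decreasing in the marks. By Russo's formula, $\partial_u\Theta$ and $-\partial_s\Theta$ are the expected numbers of pivotal occupations and of pivotal marks.

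Suppose that the occupation of $v$ is pivotal. Vacate $v$, and remove the marks within distance 2 of $v$ one at a time. If an admissible path appears, the last mark removed is pivotal. If none appears, occupy $v$ again. Admissible paths now exist, and all of them pass through $v$, since the state of $v$ affects the neighbor counts of unmarked sites only. A shortest one has no chords, so it contains exactly two neighbors of $v$. Vacate the other neighbors of $v$. The path stays admissible, as no marked site loses a neighbor, and no new admissible path is created. The mark of $v$ is now pivotal.

In both cases we have changed a bounded number of variables near $v$. For $1/4\le u\le3/4$ and $s\le1/4$ this lowers the weight of the configuration by at most a constant factor. Hence $\partial_u\Theta\le-C\partial_s\Theta$, and integration along a straight line gives $\Theta(p,s_0)\le\Theta(p-s_0/C,0)$. A bright path is admissible in every large enough region, and $\Theta(u,0)\le G_u(y)/u^2$. Letting the region grow proves Eq.~(\ref{upper}), the case $y=0$ being trivial.

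The lower bound needs two tools. The first, in the spirit of the thinning argument of Liggett, Schonmann and Stacey,\cite{LSS} absorbs rare deletions of several sites into a small change of density. Let $\omega$ be an independent set of density $u<1$. Independently of $\omega$, let each vertex $i$ of an auxiliary graph be defective with probability $\epsilon_i\le1/2$, independently of the others, and assume that all clusters of defects are finite. Attach to each finite connected set $D$ of vertices a finite set $h(D)$ of sites, and delete $h(D)$ from $\omega$ whenever $D$ is a cluster of defects. If, for every site $v$,
\begin{equation}
\sum_{D:\,v\in h(D)}(1-u)^{-|h(D)|}\prod_{i\in D}2\epsilon_i\le\beta ,
\label{del}
\end{equation}
then \emph{the remaining set contains an independent set of density $u(1-\beta)$}.

To see this, let $H$ be an event that prescribes the remaining set at finitely many sites other than $v$. Take a configuration in $H$ in which $D$ is a cluster. Remove the defects of $D$, and remove $h(D)$ from $\omega$ itself. The other clusters are unchanged, and so is the remaining set. Comparing weights, we find that $P(D\mbox{ is a cluster}\mid H)$ is at most the term of $D$ in Eq.~(\ref{del}). Given $H$, the site $v$ thus lies in a deleted set with probability at most $\beta$. The event $v\in\omega$ is independent of $H$ and of the defects, so $v$ remains with conditional probability at least $u(1-\beta)$. Revealing the sites one by one gives the coupling.

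The second tool controls the flow of current through the bulk. There are constants $\rho>0$ and $K<\infty$ with the following two properties.

(a) There is an independent set $Y$ of surface positions, of density $\rho$, which is independent of the occupations and of the bonds of the surface. From each $x\in Y$ a unit flow of power at most $K$ runs to infinity through occupied bulk sites. We call these positions \emph{drains}. An occupied drain has $R\le K$.

(b) Take any lattice octant that points into the sample, with corner $v$, and any large $n$. There is an event $E_v$, decided by the sites of the octant within distance $n$ of $v$, such that $P(E_v)\ge\rho$ and $P(E_v,\,R(v)>K)\le Ce^{-cn}$. Here each site carries its occupation, the bonds assigned to it below, and a private coin.

That the resistance is finite is the transience theorem of Grimmett, Kesten and Zhang,\cite{GKZ} and a domination of the type (a) is known for connectivity in the contact process.\cite{LS} We need the two together, and obtain them from grids of disjoint crossings\cite{K82} and the method of random paths.\cite{LP}

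Assign each cubic bond to its end with the larger coordinate, so that a site owns at most three bonds. The site threshold of the cubic lattice is below $1/2$.\cite{CR} For small $\eta$ we can therefore fix $g_0>0$ and a density $q$ above this threshold, and declare sites \emph{sound} independently with probability $q$, so that a sound site is occupied and owns only bonds with $g\ge g_0$. To each coarse site $z\in\mathbb Z^2\times\{1,2,\dots\}$ we attach the cube
\[
Q_z=(mz_1,mz_2,mz_3-m+2)+[0,2m)^3 .
\]
Call $z$ \emph{good} if the sound sites of $Q_z$, joined by cubic bonds, have a cluster that touches all six faces and no other cluster of diameter $m/2$ or more. The probability of this tends to one as $m\to\infty$.\cite{GM,PP} The spanning clusters of adjacent good cubes intersect, since each contains a path across their overlap. Given a small $\epsilon$, we choose $m$ so that the good sites contain an independent set of density $1-\epsilon^2$. Such a set is the union of two mutually independent sets of density $1-\epsilon$, which we call even and odd.

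For $j\ge0$ and $n=2^j$, tile the coarse plane by translates of $[0,2n)\times[0,n)$ if $j$ is even, and of $[0,n)\times[0,2n)$ if $j$ is odd. These tilings are nested. Under each tile place a \emph{box} of level $j$ that occupies the coarse depths $[n,4n)$. Slice it, parallel to the long side of the tile, into $n$ vertical sheets of width $2n$ and height $3n$. In boxes of even (odd) level we use only the even (odd) set. Boxes of the same parity are disjoint, so all the boxes are independent.

Call a sheet \emph{rich} if it has at least $2.7n$ disjoint horizontal crossings and at least $1.8n$ disjoint vertical ones. If there are too few horizontal crossings, Menger's theorem gives a simple path from top to bottom, with diagonal steps allowed, at least a tenth of whose sites are missing from the set. This has probability at most $2n\sum_{r\ge3n}(16\epsilon^{1/10})^r$. The vertical crossings are treated in the same way, so for small $\epsilon$ a sheet is rich except with probability at most $\epsilon^{n/10}$. A box \emph{fails} if at least half of its sheets are not rich. Thus
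\begin{equation}
P(\mbox{a given box fails})\le2^n\epsilon^{n^2/20}\le\epsilon^{n^2/40}.
\label{fail}
\end{equation}

Suppose that none of the boxes under a position $b$ of the coarse plane fails. The box of level 0 then consists entirely of good sites. In each rich sheet fix the two families of crossings, and let every horizontal crossing designate one of its sites on each vertical line. Choose a rich sheet uniformly in each box. Since the directions alternate, the chosen sheets of levels $j$ and $j+1$ meet in a vertical segment of $2n$ sites. At most $0.3n+0.6n$ of these sites lack a designation from one of the two sheets. Choose uniformly one of the others, of which there are more than $n$, and keep the two horizontal crossings that designate it. In each chosen sheet keep also a uniformly chosen vertical crossing, which meets all the horizontal ones.

The kept crossings and the box of level 0 form an infinite connected set $\Gamma$ of good sites that contains $(b,1)$. Let $\mathbf Q$ denote probability with respect to the choices just made. A given site lies in the chosen sheet of level $j$ with probability at most $2/n$, and then on a kept crossing of that sheet with probability at most $C/n$. The box has $6n^3$ sites, and a site lies in at most two boxes. Hence
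\begin{equation}
\sum_z\mathbf Q(z\in\Gamma)^2\le C\sum_{j\ge0}8^j\,16^{-j}\le C .
\label{energy}
\end{equation}
Let the \emph{plate} of $b$ be the $2m\times2m$ square at depth 1 that lies on top of $Q_{(b,1)}$. If all its sites are sound, each of them starts an infinite simple sound path within the plate and the cubes $Q_z$, $z\in\Gamma$. Send a unit current along this path and average over $\mathbf Q$. The current in a bond is then at most the probability that the path uses it, so by Eq.~(\ref{energy}) the power is at most $Cm^3/g_0$. Adding $1/g_0$ for the bond that leads up to the surface defines $K$.

Each site at depth 1 lies in four plates. Give it one independent coin for each plate, succeeding with probability $q/4$, so that any success implies soundness. The plates all of whose coins succeed form an independent set of density $\rho_0=(q/4)^{4m^2}\le1/2$, which is independent of the boxes. Delete from this set the whole tile of every failed box. With the boxes as isolated vertices of the auxiliary graph, Eq.~(\ref{del}) holds with
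\[
\beta=2\sum_{j\ge0}\bigl(4\epsilon^{1/40}\bigr)^{4^j}.
\]
We fix $\epsilon$, and then $m$, so that $\beta\le1/2$. The surviving positions $b$ contain an independent set of density $\rho_0/2$. The corresponding surface squares $mb+[0,m)^2$ contain in turn an independent set $Y$ of density $\rho=\rho_0/(2m^2)$, since such a set meets a given square with probability at most $\rho_0/2$. No variable of the surface has been used, and (a) is proved.

For (b), carry out the construction for $b=0$ inside the octant, with its top layer in the role of depth 1. This time judge the boxes by the good cubes themselves, which preserves Eq.~(\ref{fail}). Let $E_v$ be the event that the plate is sound and that none of the boxes under it that lie within distance $n$ of $v$ fails. Then $P(E_v)\ge q^{4m^2}/2\ge\rho$. The remaining boxes have $2^j\ge cn$, so the probability that one of them fails is at most $Ce^{-cn}$. This proves (b).

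We can now derive the lower bound. Decrease $\eta$ so that $(1/2+\eta)(1-\rho)<1/2$. The occupied surface sites that are not drains, which we call \emph{dry}, then form a subcritical percolation. A dry simple path of $\ell$ sites therefore starts at a given site with probability at most $Ce^{-c\ell}$. Let $I\le1/(2K)$, call a surface bond \emph{weak} if $g<2\ell I$, and put $w=F(2\ell I)$. We \emph{prune} the occupied surface by deleting both ends of every weak bond that has another weak bond within distance $2\ell$.

To apply Eq.~(\ref{del}), take the surface bonds as vertices, adjacent when they are within distance $2\ell$, and the weak bonds as defects. Let $h(D)$ be empty if $|D|=1$, and the set of ends of the bonds of $D$ otherwise. At most $(C\ell^2)^{r-1}$ connected sets of $r$ vertices contain a given vertex. Hence, if $\ell^2w\le c$, the defect clusters are finite and
\[
\beta\le\sum_{r\ge2}(C\ell^2)^{r-1}(Cw)^r\le C\ell^2w^2 .
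\]
The pruned surface thus contains an ordinary percolation, independent of $Y$, with occupation probability
\begin{equation}
p^-=p-C\ell^2F(2\ell I)^2 .
\label{pminus}
\end{equation}

Consider a simple path in the pruned surface that has no $\ell$ consecutive dry sites. Let $x$ be one of its sites that is at least $\ell$ steps from its ends, or any of its sites if both ends are drains. In each direction along the path there is a drain fewer than $\ell$ steps from $x$. The two segments leading to these drains cannot both contain a weak bond, since the ends of those bonds would have been deleted. Using a segment without weak bonds, and then its drain, we get
\begin{equation}
R(x)\le\frac{\ell}{2\ell I}+K\le\frac1I ,
\label{bright}
\end{equation}
so that $x$ is bright. Except with probability $Cn^2e^{-c\ell}$, the square of radius $n$ contains no dry simple path of $\ell$ sites. If in addition $0\in Y$, the island of the origin contains $W_n\cap Y$, where $W_n$ refers to the percolation of Eq.~(\ref{pminus}). Any $k+1$ given sites are all drains with probability at least $\rho^{k+1}$, independently of $W_n$. Therefore
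\begin{equation}
\begin{split}
M_k&\ge\rho^{k+1}E_{p^-}|W_n|^k-Cn^{2k+2}e^{-c\ell},\\
G(y)&\ge\rho^2P_{p^-}(y\in W_n)-Cn^2e^{-c\ell}.
\end{split}
\label{lower}
\end{equation}
Property (a) also gives $a(I)\ge p\rho$.

Next we show that the missing area is of the \emph{first} order in $F$,
\begin{equation}
\Delta=F(I)^{1+o(1)}\qquad(I\to0).
\label{area}
\end{equation}
By (a), the site beneath the origin has a finite resistance within the bulk with probability at least $\rho$. Independently of this, let the origin be occupied, its six surface neighbors vacant, and the bond beneath it have $g<I$. Then $1/I<R(0)<\infty$, and so $\Delta\ge cF(I)$.

For the reverse inequality let $B_r$ be the set of sites within distance $r$ of the origin, and put $r_j=2nj$. If $R(0)<\infty$, then for each $j=1,\dots,n$ the origin is joined inside $B_{r_j}$ to a site at distance $r_j$. Take the first such site in a fixed order. Its outward neighbor $v_j$ is the corner of an octant that points into the sample and is disjoint from $B_{r_j}$. The event $E_{v_j}$ is decided within $B_{r_{j+1}}$, and has probability at least $\rho$ whatever the sites of $B_{r_j}$ carry. So the probability that all $n$ of these trials are made and none succeeds is at most $(1-\rho)^n$.

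Let $N\le Cn^6$ be the number of bonds in $B_{3n^2}$, and sum the error in (b) over all corners and octants in this set. Outside an event of probability $CNe^{-cn}$, an origin with $R(0)<\infty$ is then joined inside $B_{3n^2}$ to a site with $R\le K$. If all $N$ bonds have $g\ge2NI$, the triangle inequality for resistances\cite{LP} gives $R(0)\le1/(2I)+K\le1/I$. Hence
\[
\Delta\le NF(2NI)+CNe^{-cn}.
\]
Choosing $n=\lceil\ln^2F(I)\rceil$ and using Eq.~(\ref{reg}) completes the proof of Eq.~(\ref{area}).

The main result follows by combining these estimates. Let $p\le1/2$ and $(p,I)\to(1/2,0)$, and take $\ell=\lceil\ln^2\delta\rceil$. Since $\delta\ge\Delta^2$, we have $\ell\le C\ln^2F(I)$. By Eqs.~(\ref{reg}) and (\ref{area}), $\ell^2w\to0$ and
\[
\tfrac12-p^+=\delta^{1+o(1)},\qquad \tfrac12-p^-=\delta^{1+o(1)} .
\]
Fix $\theta>0$ and put $n=\lceil\delta^{-4/3-\theta}\rceil$. The ordinary cluster at $p^-$ reaches distance $r$ with probability at most $Cre^{-cr/\lambda}$, where $\lambda=\delta^{-4/3+o(1)}$. By Eq.~(\ref{upper}), the same is true of the island. Clusters and islands that reach distance $n$ therefore make a vanishing contribution to every moment. The error terms in Eq.~(\ref{lower}) vanish faster than any power of $\delta$.

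Equations (\ref{lower}) and (\ref{planar}) now give the lower bound on $M_k$ in Eq.~(\ref{main}). An island that stays within distance $n$ is part of the cluster $W_n$ of the occupied surface, whose density is at most $1/2$. Thus Eq.~(\ref{crit}) gives $M_k\le n^{(91k-5)/48+o(1)}$, and the upper bound follows as $\theta\to0$. Similarly, Eqs.~(\ref{upper}), (\ref{lower}) and (\ref{planar}) give $\sum_y|y|^2G(y)=\delta^{-91/18+o(1)}$. Dividing by $M_1=\delta^{-43/18+o(1)}$ yields $\xi$. This proves Eqs.~(\ref{main}) and (\ref{exps}).

It remains to locate the critical line. Let $p=1/2+t$ with $t>0$ small, fix $\theta>0$, and suppose that $F(I)\le t^{1/2+\theta}$. With $\ell=\lceil\ln^2t\rceil$, Eq.~(\ref{reg}) gives $\ell^2w\to0$ and $p^-\ge1/2+t/2$. Divide the surface into squares of side $\lceil t^{-2}\rceil$. Join two adjacent squares if the pruned surface crosses their union lengthwise and each of them crosswise, and if no dry simple path of $\ell$ sites starts in them. The side is much larger than both $\lambda$ and $\ell$, so these events have a bounded range of dependence on the lattice of squares, and their probability tends to one as $t\to0$. The joined squares therefore percolate, and their crossings contain an infinite simple pruned path with no $\ell$ consecutive dry sites. By Eq.~(\ref{bright}), all but its first $\ell$ sites are bright.

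It follows that $I_c>0$ and $F(2I_c)>t^{1/2+\theta}$ for small $t$. Occupying more sites can only lower $R$, so $I_c>0$ for all $p>1/2$. On the other hand, Eq.~(\ref{upper}) makes $M_1$ finite as soon as $cF(I/2)^2>t$. Hence $I_c\to0$ as $t\to0$, and $cF(I_c/4)^2\le t$. Together with Eqs.~(\ref{reg}) and (\ref{area}), these bounds prove Eq.~(\ref{line}).

The same argument covers a fluctuating tip contact. Put in series with each surface site an independent conductance $g'$ with $P(g'<t)=F(t)^{\alpha+o(1)}$, $\alpha>0$. The new bright set is contained in the old one at cutoff $I$, restricted to $g'\ge I$, and it contains the old one at cutoff $2I$, restricted to $g'\ge2I$. These restrictions are independent thinnings. Hence $\Delta=F(I)^{\min(1,\alpha)+o(1)}$, while the shifts $p-p^\pm$ become $F(I)^{\min(2,\alpha)+o(1)}$. In Eq.~(\ref{delta}), $\Delta^2$ is then replaced by $\Delta^\kappa$, where
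\[
\kappa=\frac{\min(2,\alpha)}{\min(1,\alpha)}\in[1,2],\qquad\gamma=\frac{43}{18}\,\kappa .
\]
The ordinary planar exponents are thus recovered only when the contact dominates, $\alpha\le1$. We also note that the proofs of Eqs.~(\ref{upper}), (\ref{lower}) and (\ref{area}) do not need the diagonal bonds. They hold for the simple cubic lattice, with $1/2$ replaced by the site threshold of the square lattice.

We conclude that the zero-cutoff transition proposed by Shimoni \emph{et al.}\ does exist in a Kirchhoff network, but only at the one filling for which the surface is itself critical. There its exponents are given exactly by Eq.~(\ref{exps}), whatever the tunneling law in the class (\ref{reg}). Just below that filling the mean island size follows the same power law until $\Delta$ is about $(1/2-p)^{1/2}$, and then saturates. We have not determined the exponents on the critical line at fixed $p>1/2$, and a lattice model cannot decide the behavior of a particular material. It does suggest that power laws fitted at low coverage, over a range of fillings, describe growth toward a finite limit. This can be tested by following $\langle S\rangle$ to lower currents.

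\end{document}
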